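\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{propo}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{corol}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\theoremstyle{remark}
\newtheorem{remar}[theor]{Remark}
\numberwithin{equation}{section}

\newcommand{\mv}[1]{\mbox{\texttt{\textup{(#1)}}}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\BB}{\mathsf B}
\newcommand{\one}{\underline 1}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\textsc{Step #1:}\ }

\title[Geometric classification by quantum double suspension]{Geometric classification of unital graph $C^*$-algebras by quantum double suspension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Arklint, Eilers and Ruiz that isomorphism of unital graph $C^*$-algebras is generated by five types of moves. It consists in applying the stable classification theorem to graphs enlarged by two vertices, and it shows that four of the five types suffice.
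\end{abstract}

\maketitle

\section{Introduction}

Unital graph $C^*$-algebras have been classified geometrically twice. Eilers, Restorff, Ruiz and S\o rensen \cite{ERRS} showed that two graphs with finitely many vertices give stably isomorphic $C^*$-algebras precisely when a finite sequence of moves connects them. Arklint, Eilers and Ruiz \cite{AER} then did the same for $*$-isomorphism, using five moves from \cite{ER} which respect the unit.

The second theorem was obtained by going through the proof of the first one again. In the tradition of Franks \cite{Fr}, that proof brings the graphs into a standard form, adjusts determinants, and factors a matrix equivalence into row and column operations which preserve positivity. In \cite{AER} the unit is recorded by sources called \emph{antennae}, each matrix operation is realized by unital moves, and the antennae are carried along through Sections 9, 11 and 12 of \cite{ERRS}.

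We show here that the mere statement of the stable theorem is enough. Given a graph $E$, let $\widehat E$ have one more vertex, which supports a loop and emits an edge to every vertex of $E$. This is the quantum double suspension of Hong and Szyma\'nski \cite{HS}, and $C^*(\widehat E)$ depends only on $C^*(E)$. So if $C^*(E)\cong C^*(F)$, stable moves lead from $\widehat E$ to $\widehat F$. The new loop survives as a cycle in every graph on the way, and its exits remember the unit. Deleting that cycle everywhere produces unital moves from $E$ to $F$. This can fail only at a move which reverses the sign of the unit, and adding an isolated vertex to $E$ and $F$ beforehand prevents that move from occurring. No standard forms or matrix factorizations are needed.

What is left after deleting the cycle is a graph with a weight at each vertex. Antennae can only express positive weights, so the work lies in making sense of weight zero. We do this with the graph which Crisp \cite{Cr} associates to a corner of a graph algebra and a choice of tree. The arguments are elementary and never call for the unital insplitting \mv{I+}. In fact this move turns out to be a composite of \mv O and \mv{R+} moves and their inverses, which we have not seen noted before.

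Our proof that isomorphism implies move equivalence quotes the stable theorem and the gauge-invariant uniqueness theorem, and no result of \cite{AER}. As is done there, we take the invariance of the moves from \cite{ER} and the $K$-theoretic description of isomorphism from \cite{ERRS}. The full result is Corollary \ref{main}.

\section{Preliminaries}

\subsection{Notation and conventions}

A graph $G=(G^0,G^1,r,s)$ has finitely many vertices and countably many edges, and isomorphic graphs are identified. The generators of $C^*(G)$ satisfy $s_e^*s_e=p_{r(e)}$. A vertex is \emph{regular} if it emits a finite nonzero number of edges, and \emph{isolated} if it is both a sink and a source. Paths may have length zero, but closed paths may not. A \emph{return path} at $v$ is a closed path at $v$ which does not visit $v$ in between.

We regard vertices as basis vectors of $\ZZ^{G^0}$ and write $\one$ for their sum. For regular $x$ put
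\[
b_x=\Big(\sum_{s(e)=x}r(e)\Big)-x .
\]
Let $\BB_G$ be the matrix with columns $b_x$, and let $K(G)$ be its cokernel.

\subsection{Legal moves}

\begin{defin}[Move \mv O]
Let $s^{-1}(v)$ be partitioned into $n\geq1$ nonempty sets $\mathcal E_1,\dots,\mathcal E_n$, at most one of them infinite. To \emph{outsplit}, replace $v$ by $v^1,\dots,v^n$, let the edges in $\mathcal E_i$ start at $v^i$, and replace each edge $e$ ending at $v$ by copies $e^1,\dots,e^n$ ending at $v^1,\dots,v^n$.
\end{defin}

\begin{defin}[Moves \mv{Col} and \mv{R+}]
Let $v$ be regular without a loop. The \emph{collapse} $G/v$ of \cite{So} is formed by deleting $v$ with its edges, and adding an edge $ef$ from $s(e)$ to $r(f)$ whenever $r(e)=v=s(f)$. Move \mv{R+} adds to $G/v$ a source with an edge to $r(f)$ for each $f\in s^{-1}(v)$.
\end{defin}

\begin{defin}[Move \mv{I+}]
Let $v$ be regular, and partition $r^{-1}(v)$ into $n$ possibly empty sets. To \emph{insplit}, replace $v$ by $v^1,\dots,v^n$, let the edges in the $i$th set end at $v^i$, and let every $v^i$ emit a copy of each edge leaving $v$. Move \mv{I+} passes between two insplittings of one graph with the same $v$ and $n$.
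\end{defin}

\begin{remar}\label{insplit}
Alter the insplit graph so that each $v^i$ emits only one edge, to a new vertex $c$, and $c$ emits what each $v^i$ used to emit. Collapsing $c$ now gives back the insplit graph, while collapsing $v^1,\dots,v^n$ gives the original graph.
\end{remar}

To \emph{splice} at $w$ is to add vertices $w'$ and $w''$, a loop at each of them, and one edge in each direction between $w$ and $w'$ and between $w'$ and $w''$.

\begin{defin}[Moves \mv C and \mv P]
Move \mv C splices at a regular vertex $u$ with at least two return paths; here we put $S=\{u\}$.

For \mv P, let $u$ be a regular vertex whose only return path is a loop. Let $S$ be the set of $w\neq u$ which receive $n_w>0$ edges from $u$, and suppose that $S$ is nonempty and consists of regular vertices with at least two return paths. The move splices at every $w\in S$ and adds $2n_w$ edges from $u$ to $w''$.
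\end{defin}

In both cases we call the new graph $G'$. The relations at $w''$ and $w'$ say that $w'=0$ and $w''=-w$ in $K(G')$. Modulo these, the relation at a regular vertex of $G$ is the same as before, except for a change of sign at $u$ in the case of \mv P. Hence
\begin{equation}\label{Kmap}
\text{the inclusion } G^0\subseteq (G')^0 \text{ induces a map } K(G)\to K(G').
\end{equation}

\begin{defin}[Moves \mv{C+} and \mv{P+}]\label{plus}
These moves add a source to $G'$. For \mv{C+} it emits one edge to $u$, and for \mv{P+} it emits $2n_w-1$ edges to $w''$ for each $w\in S$.
\end{defin}

Let $\varepsilon$ be the sum of all the $w'$ and $w''$ and of the ranges of the edges from the new source. It equals $u+u'+u''$ or $\sum_{w\in S}(w'+2n_ww'')$, so
\begin{equation}\label{eps}
\varepsilon=0\quad\text{in }K(G').
\end{equation}
In \cite{AER} these two moves are presented by pictures, with all $n_w=1$, and the general case is left to \cite{ER}. Definition \ref{plus} fixes a rule which agrees with the pictures. We show in Remark \ref{rule} that the choice of rule makes no difference.

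\begin{theor}[{\cite[Theorem 3.1]{ERRS}}]\label{stable}
If $C^*(G)\otimes\K\cong C^*(H)\otimes\K$, then finitely many moves \mv O, \mv{Col}, \mv C, \mv P and their inverses lead from $G$ to $H$.
\end{theor}

In place of \mv{Col}, the list in \cite{ERRS} has source removal, reduction and insplitting. The first two are special collapses, and Remark \ref{insplit} covers the third.

\begin{theor}[\cite{ER}]\label{invariance}
The moves \mv O, \mv{I+}, \mv{R+}, \mv{C+}, \mv{P+} preserve the graph $C^*$-algebra up to isomorphism.
\end{theor}

We write $\approx$ for the equivalence relation generated by \mv O and \mv{R+}, and $\sim$ for the one generated by \mv O, \mv{R+}, \mv{C+} and \mv{P+}.

\begin{remar}\label{isolated}
None of these four moves creates or alters an isolated vertex. Hence $\sim$ preserves the number of isolated vertices, and $E\sqcup\{\bullet\}\sim F\sqcup\{\bullet\}$ implies $E\sim F$.
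\end{remar}

\subsection{Weights and antennae}

A \emph{weight} on $G$ is a nonnegative vector $d\in\ZZ^{G^0}$ such that every vertex can be reached from the support of $d$. It is \emph{positive} if $d\geq\one$. In that case, following \cite{AER}, we form a graph $G[d]$ by attaching $d(v)-1$ \emph{antennae} to each $v$. An antenna is a new source which emits a single edge, to $v$. Thus $G[\one]=G$. When a weighted graph is outsplit, each $v^i$ gets the weight $d(v)$.

Call a set $T$ of edges \emph{acyclic} if it is finite and contains no closed path. A \emph{$T$-path} is a path with all its edges in $T$. The next definition is that of \cite[Section 3]{Cr}, extended from trees to acyclic sets.

\begin{defin}
Let $T$ be acyclic. The \emph{contraction} $G^T$ has as vertices the sinks of $G$ and the vertices which emit an edge outside $T$. Its edges are the paths $e\mu$ ending at such a vertex, where $e\notin T$ is an edge and $\mu$ is a $T$-path. For $d\in\ZZ^{G^0}$ and a vertex $y$ of $G^T$, let $d^T(y)$ be the sum of $d(s(\mu))$ over all $T$-paths $\mu$ ending at $y$.
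\end{defin}

Every vertex starts a finite nonzero number of $T$-paths which end in $G^T$, so the remaining vertices keep their types: sink, regular, or infinite emitter. A path in $G$ which ends at a vertex of $G^T$ can be cut in front of each edge outside $T$, and so is uniquely a $T$-path followed by a path in $G^T$. This shows that $d^T$ is a weight when $d$ is. It also shows that for $R\subseteq T$,
\begin{equation}\label{stages}
(G^T,d^T)=\big((G^R)^{T/R},(d^R)^{T/R}\big),
\end{equation}
where $T/R$ is the set of edges $e\mu$ of $G^R$ with $e\in T$. The collapse $G/v$ is the case $T=s^{-1}(v)$, and it carries the weight $d/v=d+d(v)b_v$.

\section{Elementary operations on weighted graphs}

\subsection{Positive weights give unital moves}

\begin{lemma}\label{positive}
Every contraction of a weighted graph is a composite of outsplittings and collapses. If $d$ is positive and $(H,d')$ is an outsplitting or a contraction of $(G,d)$, then $d'$ is positive and $G[d]\approx H[d']$.
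\end{lemma}

\begin{proof}
To contract a single edge $e$, outsplit $s(e)$ if necessary so that $e$ is the only edge leaving its source, and collapse that vertex. For a larger $T$, choose $e\in T$ so that no edge of $T$ ends at $s(e)$. Then $T/\{e\}=T\setminus\{e\}$, and induction applies by \eqref{stages}.

It remains to treat outsplittings and collapses at a vertex $v$, which clearly preserve positivity. Outsplitting $G[d]$ turns each antenna at $v$ into a source with one edge to every $v^i$. Applying \mv{R+} to $G[d]$ leaves $d(v)$ sources which each emit a copy of $s^{-1}(v)$, namely the new source and the former antennae at $v$. In both cases, outsplitting these sources into antennae gives $H[d']$.
\end{proof}

\subsection{Forests give positive weights}

An acyclic set $T$ \emph{spans} $(G,d)$ if every vertex is reached from the support by a $T$-path. Then $d^T$ is positive. A \emph{forest} is an acyclic set which has one edge into each vertex outside the support, and no other edges. Forests span, as one sees by following edges backwards. They can be grown from the support one edge at a time. In particular, every spanning set contains a forest, and a path without repeated vertices which meets the support exactly at its source extends to a forest.

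\begin{propo}\label{forest}
The $\approx$-class of $G^T[d^T]$ is the same for all spanning sets $T$.
\end{propo}

\begin{proof}
If $R\subseteq T$ both span, they give the same class by \eqref{stages} and Lemma \ref{positive}. So it is enough to compare two forests $T$ and $T'$, which we do by the usual exchange argument.

Let $W$ be the set of vertices reached from the support along $T\cap T'$. If $W=G^0$, then $T=T'$. Otherwise some $e\in T'$ leads from $W$ to a vertex $y\notin W$. As $T$ has at most one edge into each vertex, every edge of $T$ which ends in $W$ starts in $W$. Hence $T\cup\{e\}$ is acyclic, and removing the edge of $T$ into $y$ leaves a forest $T''$. Both $T$ and $T''$ lie in the spanning set $T\cup\{e\}$, so they give the same class. The pair $T'',T'$ has a larger $W$, and we finish by induction.
\end{proof}

We denote this class by $\cl{G,d}$. For positive $d$ it is the class of $G[d]$. If $T$ spans $(G,d)$ and $R\subseteq T$, then $T/R$ spans $(G^R,d^R)$. So \eqref{stages} gives
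\begin{equation}\label{sub}
\cl{G^R,d^R}=\cl{G,d}\quad\text{if $R$ lies in a spanning set.}
\end{equation}

\section{General operations on weighted graphs}

\subsection{Collapsing and outsplitting}

\begin{theor}\label{basic}
The class $\cl{G,d}$ is unchanged by collapses and outsplittings, and hence by all contractions.
\end{theor}

\begin{proof}
Consider first the collapse at $v$. Call an edge $e\in s^{-1}(v)$ \emph{free} if some path from the support to $v$ avoids $r(e)$.

\step1 Let $e$ be free. A shortest path witnessing this extends to a forest $T$. Only vertices on that path reach $v$ along $T$, so $T\cup\{e\}$ is acyclic, and contracting $e$ preserves $\cl{G,d}$ by \eqref{sub}. If $v$ emits only $e$, this contraction is the collapse. Otherwise $v$ keeps its other edges and emits no new ones, those that were free remain free, and $(G/v,d/v)$ is unchanged by \eqref{stages}. Repeating this proves the claim when all edges from $v$ are free. In general it allows us to assume that none is.

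\step2 Now $d(v)=0$. Every other vertex can be reached from the support while avoiding $v$, since a path from the support without repeated vertices could only leave $v$ by a free edge. So there is a forest $R$ for the graph obtained by deleting $v$ and its edges. It is a forest of $G/v$, and adding any edge into $v$ makes it a forest of $G$. Contracting $R$ commutes with collapsing $v$, by \eqref{stages} for the acyclic set $R\cup s^{-1}(v)$. By \eqref{sub} we may therefore assume instead that $v$ is the only vertex of weight zero.

\step3 Choose an edge $g$ into $v$ and put $x=s(g)$. Then $\{g\}$ spans. If $x$ emits other edges, outsplit it so as to separate $g$ from them. This does not change the contraction of $\{g\}$, so it preserves $\cl{G,d}$. It changes $G/v$ by an outsplitting, which preserves $\cl{G/v,d/v}$ by Lemma \ref{positive}. So we may assume that $x$ emits only $g$.

If $v$ receives only $g$, then contracting $g$ and collapsing $v$ both just merge $x$ and $v$ into one vertex of weight $d(x)$, and we are done. Otherwise $v$ receives edges from two different vertices of the support. Then all edges from $v$ are free, and \textsc{Step} 1 applies.

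\smallskip
Finally, consider an outsplitting at $v$, numbered so that $\mathcal E_2,\dots,\mathcal E_n$ are finite. For $i\geq2$, add to $G$ a vertex $v^i$ of weight zero and an edge $g_i$ from $v$ to $v^i$, and let the edges in $\mathcal E_i$ start at $v^i$. Collapsing the new vertices gives back $(G,d)$. Contracting $\{g_2,\dots,g_n\}$, which lies in every spanning set, gives the outsplitting.
\end{proof}

\begin{corol}\label{redundant}
If $E$ and $F$ differ by a move \mv{I+}, then $E\approx F$.
\end{corol}

\begin{proof}
Let $E$ be an insplitting of $G$ at $v$ with $n$ sets. In Remark \ref{insplit}, give $c$ weight zero and all other vertices weight one. The two ways of collapsing show that $\cl{E,\one}=\cl{G,\one+(n-1)v}$, and the same holds for $F$.
\end{proof}

\subsection{Changing the weight}

The next result takes the place of the theorem on antenna counts in \cite[Section 4.3]{AER}. It requires no canonical form.

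\begin{propo}\label{class}
If two weights $d$ and $d'$ on $G$ agree in $K(G)$, then $\cl{G,d}=\cl{G,d'}$.
\end{propo}

\begin{proof}
We use Theorem \ref{basic} throughout. If a regular vertex $x$ emits no edge of $T$, the linear map $d\mapsto d^T$ sends $b_x$ to the vector $b_x$ of $G^T$. The collapse at $v$ also sends $b_v$ to $0$. By collapsing repeatedly we may thus assume that every regular vertex has a loop, so that all $b_x\geq0$. Then $d$ and $d'$ can be made equal by adding vectors $b_x$ to each of them, and it suffices to show that $\cl{G,d}=\cl{G,d+b_x}$.

After contracting a shortest path from the support of $d$ to $x$, we have $d(x)\geq1$. Add a vertex $c$, let the edges from $x$ start at $c$ instead, and add an edge from $x$ to $c$. The former loop leads from $c$ to $x$, so $d-x+c$ is a weight on this graph. Collapsing $x$ gives $(G,d)$, and collapsing $c$ gives $(G,d+b_x)$.
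\end{proof}

\subsection{Splicing}

\begin{propo}\label{splice}
Let $G'$ arise from $G$ by \mv C or \mv P, and extend a weight $d$ on $G$ by zero. Then $\cl{G,d}\sim\cl{G',d}$.
\end{propo}

\begin{proof}
Put $X=S\cup\{u\}$. Two operations preserve both $\cl{G,d}$ and $\cl{G',d}$.
\begin{enumerate}[(i)]
\item We may replace $d$ by a weight on $G$ with the same class in $K(G)$, by Proposition \ref{class} and \eqref{Kmap}.
\item We may contract an acyclic set $T\subseteq G^1$ with no edge starting in $X$. Indeed, the vertices of $X$ stay regular and keep their return paths. No edge ending in $X$ or at a new vertex can be prolonged along $T$. So the same move applies to $G^T$, we have $(G^T)'=(G')^T$, and Theorem \ref{basic} applies to both graphs.
\end{enumerate}

We first arrange that every edge from $X$ which is not a loop ends in the support. For \mv C, contract a shortest path from the support to $u$, so that $d(u)\geq1$, and then add $b_u$. The result is a weight, because $u$ has a return path. For \mv P, just add
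\[
2b_u+\sum_{w\in S}b_w=\sum_{w\in S}(2n_w-1)w+\sum_{s(e)\in S}r(e).
\]
Now a forest contains no edge from $X$. After contracting one, $d$ is positive.

Apply \mv{C+} or \mv{P+} to $G[d]$ at $u$, and outsplit the new source into antennae. The result is $G'[d+\varepsilon]$. By \eqref{eps} and Proposition \ref{class}, its class is $\cl{G',d}$.
\end{proof}

\begin{remar}\label{rule}
Consider any rule for adding regular sources to $G'$ which ignores antennae and restores the original $C^*$-algebra, and define $\varepsilon$ as before. Applied to $G[N\one]$, it gives $G'[N\one+\varepsilon]$ up to outsplitting. Now $K_0(C^*(G[d]))$ is $K(G)$ with $d$ as the class of the unit \cite{DT}, and likewise for $G'$. So $N\one+\varepsilon$, and hence $\varepsilon$, is divisible by $N$ in $K(G')$. As $N$ is arbitrary and the group is finitely generated, \eqref{eps} holds. By Proposition \ref{class}, the rule agrees with Definition \ref{plus} up to $\approx$.
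\end{remar}

\section{Conclusion}

For a nonempty graph $E$, let $\widehat E$ be $E$ together with a new vertex $*$, a loop at $*$, and one edge from $*$ to each vertex of $E$. The following is due to Hong and Szyma\'nski \cite{HS}; we include the short proof.

\begin{lemma}\label{suspension}
If $C^*(E)\cong C^*(F)$, then $C^*(\widehat E)\cong C^*(\widehat F)$.
\end{lemma}

\begin{proof}
Let $z$ be the isometry generating the Toeplitz algebra $\mathcal T$, and put $q=1-zz^*$. We obtain a Cuntz--Krieger $\widehat E$-family in $C^*(E)\otimes\mathcal T$ by taking $p_v\otimes q$ and $s_e\otimes q$ on $E$, the projection $1\otimes zz^*$ at $*$, the element $1\otimes z^2z^*$ for the loop, and $p_v\otimes zq$ for the edge from $*$ to $v$. Its projections are nonzero, and the tensor product of the two gauge actions acts on it as the gauge action. By the gauge-invariant uniqueness theorem \cite[Theorem 2.1]{BHRS}, it generates a copy of $C^*(\widehat E)$.

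The partial isometries of the edges from $*$ sum to $1\otimes z$. So this copy is the algebra generated by $C^*(E)\otimes q$ and $1\otimes z$, which depends only on $C^*(E)$.
\end{proof}

From now on, closed paths are taken up to rotation.

\begin{defin}
A \emph{crown} of $G$ is a closed path $\gamma$ which reaches every closed path, and is reached from no closed path but its own powers.
\end{defin}

A crown is unique and does not repeat vertices. An \emph{exit} is an edge which starts on $\gamma$ but does not belong to it, and no path beginning with an exit returns to $\gamma$.

To form the weighted graph $G^\flat$, take the part of $G$ which can be reached from $\gamma$, and delete the edges of $\gamma$ and those vertices of $\gamma$ which emit no exit. The remaining vertices of $\gamma$ are now sources. They get weight one, and all others get weight zero. (We allow $G^\flat$ to be empty.) The loop at $*$ is the crown of $\widehat E$, and collapsing $*$ in $\widehat E^\flat$ shows that
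\begin{equation}\label{ends}
\cl{\widehat E^\flat}=\cl{E,\one}.
\end{equation}

\begin{propo}\label{cut}
Let $H$ arise from $G$ by \mv O, \mv{Col}, \mv C or \mv P. If one of the two graphs has a crown, then so has the other, and the following hold.
\begin{enumerate}[\rm(a)]
\item For \mv O and \mv{Col}, $\cl{G^\flat}=\cl{H^\flat}$.
\item For \mv C and \mv P, either $\cl{G^\flat}\sim\cl{H^\flat}$, or the graphs in these two classes have no isolated vertices.
\end{enumerate}
\end{propo}

\begin{proof}
(a) Dropping superscripts, or reading an edge $ef$ as a path of length two, gives a bijection from the closed paths of $H$ to those of $G$. It respects powers and reachability in both directions, so crowns correspond.

Let the move take place at $v$. If the crown does not reach $v$, then $H^\flat=G^\flat$. If it reaches $v$ without passing through it, then $H^\flat$ arises from $G^\flat$ by the same move, and Theorem \ref{basic} applies. So let the crown enter $v$ by the edge $g$ and leave it by $f$.

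A collapse hands the exits at $v$ over to $s(g)$. Hence $G^\flat$ is $H^\flat$ or an outsplitting of it.

For an outsplitting, we may assume $n\geq2$ and $f\in\mathcal E_1$. The new crown passes through $v^1$ and has the additional exits $g^2,\dots,g^n$. In $H^\flat$ these start at a source of weight one. Contracting them therefore deletes them, deletes their source if it emits nothing else, and gives weight one to $v^2,\dots,v^n$. The result is the outsplitting of $G^\flat$ by the nonempty sets among $\mathcal E_1\setminus\{f\},\mathcal E_2,\dots,\mathcal E_n$. In both cases Theorem \ref{basic} applies again.

(b) The move does not change reachability among the old vertices, and each new vertex reaches and is reached from a vertex of $S$. Having two return paths, a vertex of $S$ cannot reach a crown. Hence $G$ and $H$ have the same crown, if any.

If $u$ is not on the crown, then $u$ is reached from the crown and does not reach it. So $H^\flat$ arises from $G^\flat$ by the same move, and Proposition \ref{splice} applies.

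If $u$ is on the crown, then the move is \mv P and the crown is the loop at $u$. In both $G^\flat$ and $H^\flat$, every edge from $u$ ends on a closed path. Every sink is thus reached from a closed path. Given a spanning set $T$, it is therefore the end of a path which is not a $T$-path, and so it receives an edge after $T$ is contracted. By Remark \ref{isolated}, no graph in either class has an isolated vertex.
\end{proof}

\begin{theor}\label{generation}
If $C^*(E)\cong C^*(F)$, then $E\sim F$.
\end{theor}

\begin{proof}
Adding an isolated vertex adds a summand $\mathbb C$ to the $C^*$-algebra. By Remark \ref{isolated} we may therefore assume that $E$ and $F$ have isolated vertices. Lemma \ref{suspension} and Theorem \ref{stable} give graphs
\[
\widehat E=G_0,\ G_1,\ \dots,\ G_m=\widehat F
\]
in which neighbors differ by \mv O, \mv{Col}, \mv C or \mv P, in one direction or the other. They all have crowns by Proposition \ref{cut}.

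We claim that $\cl{G_k^\flat}\sim\cl{E,\one}$ for all $k$. For $k=0$ this is \eqref{ends}. If it holds for $k$, then the graphs in $\cl{G_k^\flat}$ have an isolated vertex, and Proposition \ref{cut} gives $\cl{G_{k+1}^\flat}\sim\cl{G_k^\flat}$. For $k=m$, the claim and \eqref{ends} give $F\sim E$.
\end{proof}

The theorem of \cite{AER} includes a matrix condition, which we recall in order to state it in full. A pair in \emph{augmented standard form} is, once its regular sources are outsplit into antennae, a pair $G[d],H[d']$ with $G,H$ in the standard form of \cite{ERRS}. It is \emph{$\operatorname{GL}^+$-equivalent} if
\[
U\BB_G=\BB_HV\qquad\text{and}\qquad Ud-d'\in\operatorname{im}\BB_H
\]
for invertible integer matrices $U,V$ which are block triangular with respect to some identification of the ordered sets of components. As in \cite{ERRS}, the $1\times1$ diagonal blocks of $U$ are required to be $1$.

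\begin{corol}\label{main}
For graphs $E$ and $F$ with finitely many vertices, these conditions are equivalent:
\begin{enumerate}[\rm(1)]
\item finitely many moves \mv O, \mv{I+}, \mv{R+}, \mv{C+}, \mv{P+} and their inverses lead from $E$ to $F$;
\item $C^*(E)\cong C^*(F)$;
\item the ordered reduced filtered $K$-theories of $C^*(E)$ and $C^*(F)$ are isomorphic by a map preserving the class of the unit.
\end{enumerate}
The move \mv{I+} may be omitted from {\rm(1)}. For a pair in augmented standard form, a further equivalent condition is
\begin{enumerate}[\rm(1)]\addtocounter{enumi}{3}
\item $E$ and $F$ are $\operatorname{GL}^+$-equivalent.
\end{enumerate}
\end{corol}

\begin{proof}
Theorem \ref{generation} gives $(2)\Rightarrow(1)$ without \mv{I+}, and $(1)\Rightarrow(2)$ is Theorem \ref{invariance}. The equivalences $(2)\Leftrightarrow(3)$ and $(2)\Leftrightarrow(4)$, which do not concern moves, are in \cite[Section 3 and Theorem 14.6]{ERRS}.
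\end{proof}

\begin{remar}
It is also shown in \cite{AER} that \mv{C+} and \mv{P+} are unnecessary when all diagonal blocks of $U$ and $V$ have determinant one. This too follows from its stable counterpart. Add to $G$ a vertex with a loop and $d(v)$ edges to each $v$, and do the same to $H$ with $d'$. The enlarged pair is in standard form. If $Ud=d'+\BB_Hy$, then
\[
\begin{pmatrix}U&0\\0&1\end{pmatrix}\begin{pmatrix}\BB_G&d\\0&0\end{pmatrix}
=\begin{pmatrix}\BB_H&d'\\0&0\end{pmatrix}\begin{pmatrix}V&y\\0&1\end{pmatrix}
\]
is an $\operatorname{SL}$-equivalence between the enlarged graphs. Such graphs are connected by \mv O and \mv{Col} alone \cite[Section 9]{ERRS}, so Proposition \ref{cut}(a) gives $G[d]\approx H[d']$.
\end{remar}

\end{document}
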